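\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newcommand{\pd}{\partial}
\newcommand{\Lag}{\mathcal{L}}

\title{On bootstrap in metric gravity with arbitrary superpotentials\\ and field variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We study the recursion that builds each graviton vertex from the energy-momentum tensor of the preceding one, allowing an arbitrary superpotential and an arbitrary mass scale at every step. We find a necessary and sufficient condition for a step to reproduce general relativity. For $g=\eta+\kappa h$ the canonical tensor can be improved so as to give the cubic, quartic and quintic vertices, but no vertex of higher order. If the relation between $h$ and the metric is left free, exactly two parametrizations work to all orders: the exponential one and the symmetric tetrad. A similar classification holds for Hilbert tensors with arbitrary non-minimal couplings. Without superpotentials, the recursion gives the correct cubic vertex after a field redefinition and fails at the quartic order in all variables.
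\end{abstract}

\section{Introduction}\label{introduction}

Perturbative gravity has infinitely many vertices, and their form depends on the choice of the graviton field. We work in $D\geq4$ dimensions, regard the symmetric field $h_{\mu\nu}$ as a matrix $h=(h^\mu{}_\nu)$, and denote its trace by $[h]$. A \emph{parametrization} is a formal series
\begin{align}\label{parametrization}
  g_{\mu\nu}=\eta_{\mu\rho}\,(e^2)^\rho{}_\nu\,,\qquad e(h)=1+\frac{\kappa}{2}\,h+\mathcal{O}(h^2),
\end{align}
whose terms are powers of $h$ multiplied by products of the traces $[h^j]$. The usual choice $g=\eta+\kappa h$ is one example. Up to a total derivative, the Hilbert Lagrangian is
\begin{align}\label{Hilbert}
  \begin{split}
  \Lag=\frac{\sqrt{|g|}}{\kappa^2}\,g^{\rho\sigma}\Big[&\tfrac12\, g^{\mu\nu}g^{\alpha\beta}\left(\pd_\mu g_{\alpha\rho}\,\pd_\nu g_{\beta\sigma}-\pd_\mu g_{\alpha\beta}\,\pd_\nu g_{\rho\sigma}\right)\\
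  &+g^{\mu\alpha}g^{\nu\beta}\left(\pd_\mu g_{\alpha\beta}\,\pd_\nu g_{\rho\sigma}-\pd_\mu g_{\beta\rho}\,\pd_\nu g_{\alpha\sigma}\right)\Big].
  \end{split}
\end{align}
Each parametrization turns the action into a series $S=S_2+S_3+\cdots$, where $S_n=\int d^Dx\,\Lag_n$ has degree $n$ in $h$. The first term is always the Fierz-Pauli action \cite{FP}.

The bootstrap is the proposal to obtain $S_n$ by coupling $h$ to the energy-momentum tensor of $S_{n-1}$. We write $X\cdot Y=X^{\mu\nu}Y_{\mu\nu}$ and introduce the canonical tensor and the field equations of $S_n$:
\begin{align}
  T^{(n)}_{\mu\nu}=\frac{\pd\Lag_n}{\pd(\pd^\mu h)}\cdot\pd_\nu h-\eta_{\mu\nu}\,\Lag_n\,,\qquad E_n^{\mu\nu}=\frac{\delta S_n}{\delta h_{\mu\nu}}\,.
\end{align}
We say that \emph{step $n$ can be performed} if
\begin{align}\label{step}
  S_n=-\frac{1}{M_n}\int d^Dx\;h^{\mu\nu}\left[T^{(n-1)}_{\mu\nu}+q\,(E_{n-1}h)_{\mu\nu}+\pd^\alpha t_{\alpha\mu\nu}\right]
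\end{align}
for some real scale $M_n\neq0$ and some superpotential $t_{\alpha\mu\nu}=-t_{\mu\alpha\nu}$. The superpotential is a Lorentz covariant polynomial of degree $n-1$ in $h$ with one derivative. Both $M_n$ and $t$ may be chosen anew for each $n\geq3$.

The constant $q$ specifies the type of the tensor. The canonical and Belinfante tensors and all their improvements by superpotentials have $q=0$. Hilbert tensors, with any non-minimal couplings to the background curvature, have $q=2$ if $h_{\mu\nu}$ is held fixed when the background is varied, and $q=-2$ if $h^{\mu\nu}$ is held fixed. This is Rosenfeld's relation \cite{Rosenfeld}; see also \cite{NLP}.

Derivations of general relativity by self-coupling go back to \cite{Kraichnan,OP,Deser}. Padmanabhan \cite{Padmanabhan} questioned them because the source is ambiguous. Butcher, Hobson and Lasenby \cite{BHL} then showed that a Hilbert tensor with suitable non-minimal couplings generates all vertices when $g^{\mu\nu}$ is linear in $h$. Their construction was extended in \cite{Delhom}, while other sources lead to other theories \cite{BCG}. The importance of terms proportional to the field equations was stressed in \cite{Pitts,NLP}, and the ambiguity of the Fierz-Pauli energy-momentum tensor was analysed in \cite{Baker,HBL,TB}.

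Our starting point is the paper of Latosh \cite{Latosh}. It shows that step $3$ fails for $g=\eta+\kappa h$, $q=0$ and $t=0$, and it observes that the bootstrap fixes neither the superpotentials nor the scales. This leaves open whether some choice of superpotentials, scales and variables repairs the recursion. We answer this question with three results.
\begin{enumerate}
\item[\bf I.] \emph{Let $g=\eta+\kappa h$. For $q=0$, steps $3$, $4$ and $5$ can be performed, with $M_3$ arbitrary, $M_4=-8/\kappa$ and $M_5=-6/\kappa$. For any $q\neq2$, no step $n\geq6$ can be performed.}
\item[\bf II.] \emph{Let $q\notin\{1,\frac12,\frac13,\dots\}$, which allows $q=0,\pm2$. All steps can be performed if and only if}
\begin{align}\label{two_solutions}
  g=\eta\left(1+\frac{q\kappa}{2}\,h\right)^{2/q}\qquad\text{\emph{or}}\qquad g=\eta\left(1+\frac{\kappa}{2}\,h\right)^2 ,
\end{align}
\emph{where the first expression means $\eta\exp(\kappa h)$ at $q=0$. In the first case necessarily $M_n=2n/\kappa$ for $n\geq4$. In the second case all scales are arbitrary.}
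\item[\bf III.] \emph{Let $q=0$ and $t=0$. Step $3$ can be performed for $g=\eta\exp(\kappa h)$, with $M_3=2/\kappa$. In no parametrization can steps $3$ and $4$ both be performed.}
\end{enumerate}
Local field redefinitions with derivatives give no further possibilities. The two-derivative part of the redefined Hilbert action depends only on the derivative-free part of the redefinition, which is of the form \eqref{parametrization}.

The existence half of Result II is close to earlier work. Its first solution with $q=-2$ is that of \cite{BHL}, and arbitrary powers of the metric were used as variables by Ogievetsky and Polubarinov \cite{OP} and by Pitts \cite{Pitts}. To our knowledge the converse is new, as are Results I and III and the criterion behind them.

Section \ref{improved} derives the criterion. Sections \ref{linear}, \ref{general} and \ref{canonical} prove Results I, II and III respectively. Section \ref{discussion} discusses their scope. From now on we choose units with $\kappa=2$, so each $M_n$ is measured in units of $2/\kappa$. The sign $\simeq$ denotes equality up to a total derivative.

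\section{The improved bootstrap}\label{improved}

After an integration by parts, the superpotential in \eqref{step} multiplies the curl $\pd_\alpha h_{\mu\nu}-\pd_\mu h_{\alpha\nu}$. It therefore drops out on \emph{Hessian fields}
\begin{align}
  h_{\mu\nu}=\pd_\mu\pd_\nu\phi\,.
\end{align}
These fields are familiar as the scalar sector of massive gravity \cite{AGS,dRGT}. We first show that a superpotential can correct everything that they do not detect.

\medskip\noindent{\bf Lemma.} \emph{Let $X$ be a Lorentz scalar polynomial of degree $n$ in $h$ with two derivatives in each term. The following statements are equivalent:}
\begin{enumerate}
\item[(a)] \emph{$X\simeq h^{\mu\nu}\pd^\alpha t_{\alpha\mu\nu}$ for some superpotential $t$;}
\item[(b)] \emph{$\int d^Dx\,X=0$ on all Hessian fields with compactly supported $\phi$;}
\item[(c)] \emph{there is a polynomial $V^\mu(h,\pd h)$ such that $X=\pd_\mu V^\mu$ on all Hessian fields.}
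\end{enumerate}

The implication (a)$\Rightarrow$(b) has just been explained. The point of (b)$\Rightarrow$(c) is that the current contains neither $\phi$ nor $\pd\phi$. The analogous statement for densities without derivatives is false, a phenomenon related to the Wess-Zumino nature of galileons \cite{Goon}.

To prove (b)$\Rightarrow$(c), polarize $X$ and replace a derivative acting on the $i$-th copy of $\phi$ by a momentum $p_i$. Let $\mathcal{I}_i\subset\mathbb{R}[p_i]$ consist of the polynomials without constant and linear terms, and put
\begin{align}
  \mathcal{N}_n=\mathcal{I}_1\otimes\cdots\otimes\mathcal{I}_n\,,\qquad
  \mathcal{M}_n=\mathcal{N}_{n-1}\otimes\mathbb{R}[p_n]\,,\qquad P=p_1+\cdots+p_n\,,
\end{align}
with $\mathcal{N}_0=\mathbb{R}$. Then $X$ becomes an element $\widehat X\in\mathcal{N}_n$ of degree $2n+2$. Statement (b) says that $\widehat X$ vanishes at $P=0$. Statement (c) follows if $\widehat X=P_\mu \widehat V^\mu$ with $\widehat V^\mu\in\mathcal{N}_n$.

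For a module $\mathcal{K}$, let $H_j(\mathcal{K})$ be the Koszul homology, that is, the homology of $\mathcal{K}\otimes\Lambda^j\mathbb{R}^D$ under contraction with $P$. We grade it by the degree in the momenta. The change of variable $p_n\to P$ shows that $\mathcal{M}_n$ is free over $\mathbb{R}[P]$. Thus $H_j(\mathcal{M}_n)=0$ for $j\geq1$, and the class of an element in $H_0(\mathcal{M}_n)$ is its value at $P=0$. Consider the exact sequence
\begin{align}\label{sequence}
  H_{j+1}(\mathcal{M}_n/\mathcal{N}_n)\longrightarrow H_j(\mathcal{N}_n)\longrightarrow H_j(\mathcal{M}_n),
\end{align}
in which the first map raises the degree by one. The module $\mathcal{M}_n/\mathcal{N}_n$ has a submodule of terms linear in $p_n$. This submodule consists of $D$ copies of $\mathcal{N}_{n-1}$ shifted up by one degree, and the quotient by it is $\mathcal{N}_{n-1}$. On both, $P$ acts as $p_1+\cdots+p_{n-1}$.

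Suppose that $H_j(\mathcal{N}_{n-1})$ vanishes above degree $2n-2$ for all $j\geq1$, which is true for $n=1$. Then the left term of \eqref{sequence} vanishes above degree $2n-1$ for all $j\geq0$. Hence the second map is injective above degree $2n$. For $j\geq1$ this continues the induction. For $j=0$ it shows that $\widehat X$ is zero in $H_0(\mathcal{N}_n)=\mathcal{N}_n/P\mathcal{N}_n$, which gives (c).

To prove (c)$\Rightarrow$(a), regard $h$ and its derivatives at a point as independent variables. Hessian fields fill the linear subspace on which the curl and its derivatives vanish. The polynomial $X-\pd_\mu V^\mu$ vanishes there, so it lies in the ideal generated by these linear forms. Integration by parts gives $X\simeq h^{\mu\nu}\pd^\alpha t_{\alpha\mu\nu}$ with $t$ antisymmetric in $\alpha,\mu$. The map from $t$ to this density modulo total derivatives is an equivariant map between finite-dimensional representations of the Lorentz group. These are completely reducible, so $t$ can be chosen covariant. The lemma is proved.

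\medskip
Next we evaluate the rest of \eqref{step} on Hessian fields. The canonical tensor obeys the off-shell identity $\pd^\mu T^{(n)}_{\mu\nu}=-E_n\cdot\pd_\nu h$. Put $\xi^\mu=\pd^\mu\phi$ and sum over $n$. Since $g$ is an algebraic function of $h$,
\begin{align}
  \sum_n\int d^Dx\;h\cdot T^{(n)}=\int d^Dx\;\frac{\delta S}{\delta g}\cdot\xi^\nu\pd_\nu g=-2\int d^Dx\;\frac{\delta S}{\delta g}\cdot(gh).
\end{align}
The last equality is diffeomorphism invariance: $\pd_\nu\xi^\mu=h^\mu{}_\nu$ commutes with $e$, so the Lie derivative of $g$ along $\xi$ is $\xi^\nu\pd_\nu g+2gh$. The term with $q$ is $q$ times the variation of $S$ under the shift of $h$ by $h^2$. The two terms together equal $-\delta S$, where $\delta$ now denotes the variation of the parametrization
\begin{align}\label{variation}
  \delta e=h\,e-q\,\frac{d}{d\epsilon}\,e(h+\epsilon h^2)\Big|_{\epsilon=0}\,.
\end{align}
Let $(\delta S)_n$ be the part of $\delta S$ of degree $n$ in $h$. The lemma gives the following.

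\medskip\noindent{\bf Criterion.} \emph{Step $n$ can be performed with the scale $M_n$ if and only if}
\begin{align}\label{criterion}
  (\delta S)_n=M_n\,S_n
\end{align}
\emph{on all Hessian fields with compactly supported $\phi$.}

\medskip
We shall test \eqref{criterion} on two families of fields. Let $r$ be the radius in $m+1$ spatial directions, where $m=1$ (cylindrical fields) or $m=2$ (spherical fields). Let $\phi$ be a function of $r$ plus a diagonal quadratic form in the remaining coordinates $x^i$, which include time. Then $h$ has a radial eigenvalue $v$, an angular eigenvalue $u$ of multiplicity $m$, and arbitrary constant eigenvalues $\tau_i$. The function $u(r)$ is arbitrary, and
\begin{align}
  v=u+w\,,\qquad w=\dot u\,,
\end{align}
where the dot denotes $r\,d/dr$. Let $N$, $B$ and $A_i$ be the corresponding eigenvalues of $e$. The metric is a warped product with radial element $N\,dr$ and scale factors $a_j=(rB,\dots,rB,A_i)$. Up to a constant factor and boundary terms, its action is the standard expression
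\begin{align}
  \int dr\,\Big(\prod_j a_j\Big)\Bigg[\frac1N\sum_{j<l}\frac{a_j'\,a_l'}{a_j\,a_l}+\frac{m(m-1)\,N}{2r^2B^2}\Bigg].
\end{align}
Introduce
\begin{align}
  \Delta=N-B-\dot B\,,\qquad A=\prod_iA_i\,,\qquad \Sigma=\sum_{i<j}\frac{\dot A_i\,\dot A_j}{A_i\,A_j}\,.
\end{align}
We substitute $(rB)'=N-\Delta$ and drop the total derivatives $A'$ for $m=1$ and $2(rAB)'$ for $m=2$. This gives
\begin{align}
  S_\text{cyl}&=\int\frac{dr}{r}\;\frac{AB\,\Sigma-\Delta\,\dot A}{N}\,,\label{cyl}\\
  S_\text{sph}&=\int dr\;\frac{A\,\Delta^2-2B\,\Delta\,\dot A+AB^2\,\Sigma}{N}\,.\label{sph}
\end{align}
The test fields do not have compact support, but part (c) of the lemma applies to them. If step $n$ can be performed, the density of $(\delta S)_n-M_nS_n$ is the divergence of a current built from $h$ and $\pd h$. Its radial integral is then unchanged by compactly supported variations of $u$. Thus \emph{the Euler-Lagrange expression of $(\delta S)_n-M_nS_n$, computed from \eqref{cyl} or \eqref{sph}, must vanish identically}. The order $n$ counts the total degree in $u$, its derivatives and the $\tau_i$.

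The condition is especially simple if the parametrization contains no traces:
\begin{align}
  e=f(h),\qquad f(x)=\sum_{j\geq0}f_j\,x^j=1+x+a\,x^2+b\,x^3+\cdots,\qquad \delta f=xf-qx^2f'.
\end{align}
Take a spherical field with one of the $\tau_i$ equal to $\tau$ and the others zero. Then $A=f(\tau)$ is constant, and the integrand of \eqref{sph} is $f(\tau)\,\ell$, where
\begin{align}\label{ell}
  \ell=\frac{\Delta^2}{f(v)}\,,\qquad \Delta=f(v)-f(u)-w\,f'(u).
\end{align}
A Lagrangian depending on $u$ and $w$ has a vanishing Euler-Lagrange expression only if it is at most linear in $w$. Both $\ell$ and $\delta\ell$ are divisible by $w^4$, so \eqref{criterion} must hold for the integrands themselves. The coefficient of $\tau^j$ in step $n+j$ gives
\begin{align}\label{master}
  f_j\,(\delta\ell)_n+(1+q-qj)\,f_{j-1}\,\ell_n=M_{n+j}\,f_j\,\ell_n\,,\qquad j\geq0,
\end{align}
with $f_{-1}=0$.

\section{Bootstrap for the metric perturbation}\label{linear}

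Consider the parametrizations
\begin{align}
  g_y=\eta\left[(1+h)^2+y\,h^2\right].
\end{align}
The linear one corresponds to $y=-1$. On a Hessian field $g_0$ is flat, because it is the pullback of $\eta$ under $x^\mu\to x^\mu+\pd^\mu\phi$. Therefore $S[g_y]$ has no terms of order $y^0$ or $y^1$. A term of order $y^j$ has degree at least $2j$ in $h$. It follows that on Hessian fields $S_3=0$, while $S_4$ and $S_5$ are proportional to $y^2$.

At $y=-1$ the variation \eqref{variation} is $\delta g=\eta\,[2h+(4-2q)h^2]$. The first term rescales $h$ and the second shifts $y$, so
\begin{align}
  (\delta S)_n=n\,S_n+(4-2q)\,\frac{\pd S_n}{\pd y}\,.
\end{align}
On Hessian fields this gives
\begin{align}
  (\delta S)_3=0,\qquad(\delta S)_4=(4q-4)\,S_4\,,\qquad(\delta S)_5=(4q-3)\,S_5\,.
\end{align}
For $q=0$ the criterion is satisfied with any $M_3$, with $M_4=-4$ and with $M_5=-3$. The required superpotentials therefore exist.

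For the higher steps we use \eqref{ell} with $f=\sqrt{1+2x}$. Here $B=\sqrt{1+2u}$, $N=\sqrt{1+2v}$, $2w=N^2-B^2$ and $\Delta=-(N-B)^2/(2B)$. Hence
\begin{align}
  \ell=\frac{4w^4}{B^2N(N+B)^4}=\frac{w^4}{4}\left[1-(4u+3v)+\frac{23u^2+26uv+14v^2}{2}+\cdots\right].
\end{align}
For $q=0$ we have $\delta N=vN$ and $\delta\Delta=u\Delta+w(N-B)$. Consequently
\begin{align}
  \frac{\delta\ell}{\ell}=2u-v-2B(N+B)=-4-(4u+3v)+w^2+\cdots.
\end{align}
The terms of degree six are
\begin{align}\label{six}
  \ell_6=\frac{w^4}{8}\left(23u^2+26uv+14v^2\right),\qquad
  (\delta\ell)_6=-4\,\ell_6+\frac{w^4}{4}\left(17u^2+22uv+10v^2\right).
\end{align}
They are not proportional.

For general $q$, the identity $f=(1+2x)f'$ gives $\delta f=(1-\frac q2)\,xf+\frac q2\,xf'$. Thus $(\delta\ell)_6$ equals $1-\frac q2$ times its value in \eqref{six}, plus $3q\,\ell_6$. It is a multiple of $\ell_6$ only for $q=2$.

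No Taylor coefficient of $\sqrt{1+2x}$ vanishes. If step $6+j$ could be performed for some $j\geq0$, equation \eqref{master} with $n=6$ would make $(\delta\ell)_6$ a multiple of $\ell_6$. This proves Result I. Each step from the sixth on fails even when it is supplied with the correct preceding vertex.

\section{Bootstrap in arbitrary variables}\label{general}

We begin with the existence half of Result II. For $e=1+h$ every Hessian field gives a flat metric. Both sides of \eqref{criterion} vanish, so every step can be performed with any scale. For $f=(1+qx)^{1/q}$ we have $\delta f=xf'$. Hence $(\delta S)_n=nS_n$, and every step can be performed with $M_n=n$.

In the second of these cases the superpotentials are classical. Freud's identity \cite{Freud} states that the canonical tensor of \eqref{Hilbert} satisfies
\begin{align}
  T^\mu{}_\nu+\pd_\alpha U^{\alpha\mu}{}_\nu=-2\,\frac{\delta S}{\delta g_{\mu\rho}}\,g_{\rho\nu}\,,
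\end{align}
where $U$ is antisymmetric in its upper indices and linear in $\pd g$. If $t$ is the part of $U$ of degree $n-1$, the integral in \eqref{step} equals $-(\delta S)_n=-nS_n$ for every field $h$.

For the converse we assume that $q\notin\{1,\frac12,\frac13,\dots\}$. We first treat parametrizations without traces, and then show that traces cannot occur.

\paragraph{Parametrizations without traces.}
From \eqref{ell},
\begin{align}
  \Delta=w^2\left[a+b\,(2u+v)+\cdots\right],\qquad
  \delta\Delta=w^2\left[1-q+(1-2q)\,a\,(2u+v)+\cdots\right].
\end{align}
Therefore
\begin{align}\label{low_orders}
  \begin{split}
  \ell_4&=a^2w^4,\qquad(\delta\ell)_4=2(1-q)\,a\,w^4,\qquad \ell_5=w^4\left[2ab\,(2u+v)-a^2v\right],\\
  (\delta\ell)_5&=w^4\left[2\big((1-q)b+(1-2q)a^2\big)(2u+v)-\big(2(1-q)a+a^2\big)v\right].
  \end{split}
\end{align}
Let $a\neq0$, and suppose that \eqref{master} holds for $n+j\leq n_0$, where $n_0\geq5$. The equations with $j=0$ and $n=4,5$ give
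\begin{align}\label{five}
  a\,M_4=2(1-q),\qquad M_5=M_4+1,\qquad(1-q+a)\,b=(1-2q)\,a^2 .
\end{align}
Since $\ell_4$ and $\ell_5$ are nonzero, the equations with $j\geq1$ become
\begin{align}
  f_j\,(M_{n+j}-M_n)=(1+q-qj)\,f_{j-1}\,,\qquad n=4,5,\quad n+j\leq n_0\,.
\end{align}
The factor $1+q-qj$ never vanishes, so by induction $f_j\neq0$ for $j\leq n_0-4$. Comparing $n=4$ with $n=5$ gives $M_{j+5}-M_{j+4}=M_5-M_4=1$. Hence $M_{j+4}-M_4=j$, and
\begin{align}
  j\,f_j=(1+q-qj)\,f_{j-1}\,,\qquad 1\leq j\leq n_0-4 .
\end{align}
This is the recursion for the Taylor coefficients of $(1+qx)^{1/q}$. If $n_0\geq6$, the case $j=2$ and \eqref{five} also give
\begin{align}\label{scales}
  a=\frac{1-q}{2}\,,\qquad M_n=n\quad\text{for }4\leq n\leq n_0\,.
\end{align}
When all steps can be performed, we obtain the first solution in \eqref{two_solutions} together with its scales.

Now let $a=0$, and suppose that $f=1+x+f_kx^k+\cdots$ with $k\geq3$ and $f_k\neq0$. Then $\ell$ starts at degree $2k>k+2$, whereas
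\begin{align}
  (\delta\ell)_{k+2}=2(1-q)\,f_k\,w^2\left(v^k-u^k-k\,u^{k-1}w\right)\neq0 .
\end{align}
This contradicts \eqref{master}. So $f=1+x$, which is the second solution.

\paragraph{Exclusion of traces.}
Take any parametrization in which all steps can be performed. For $h=\operatorname{diag}(\lambda_1,\dots,\lambda_D)$ the matrix $e$ is diagonal. Its entries $e_i(\lambda)$ are permuted when the $\lambda_i$ are permuted. They determine $e$, because the fields diagonalizable by a Lorentz transformation contain an open set. In the rest of this section $\pd_i=\pd/\pd\lambda_i$. We must show that $\pd_ie_j=0$ for $i\neq j$.

Suppose that this fails, and let $k\geq2$ be the lowest degree at which it does. Let $z_i$ be the part of $e_i$ of degree $k$, and put
\begin{align}
  J_{ij}=\pd_iz_j\quad(i\neq j),\qquad\rho_i=\sum_{j\neq i}J_{ij}\,.
\end{align}
We shall reach a contradiction by showing that $J=0$. Cylindrical fields are suited to this, since their eigenvalues $(\lambda_1,\lambda_2,\lambda_3,\dots)=(v,u,\tau_i)$ take arbitrary values.

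The integrand of \eqref{cyl} is quadratic in $\dot v=\dot u+\ddot u$. The coefficient of $\dot v^2$ is
\begin{align}
  \sigma=\frac{e_2\cdots e_D}{e_1}\sum_{2\leq i<j}(\pd_1\ln e_i)(\pd_1\ln e_j),
\end{align}
and it starts at degree two or higher. With $\mathcal{D}=\sum_i\lambda_i^2\pd_i$, the variation \eqref{variation} reads $\delta\ln e_i=\lambda_i-q\,\mathcal{D}\ln e_i$. Therefore
\begin{align}
  \delta\sigma=\left[\lambda_2+\cdots+\lambda_D-(1+4q)\,\lambda_1-q\,\mathcal{D}\right]\sigma .
\end{align}
The operator in brackets raises the degree by one. Only the $\dot v^2$ term produces a fourth derivative of $u$ in the Euler-Lagrange expression, so step $n$ requires $M_n\sigma_{n-2}=(\delta\sigma)_{n-2}$. Since $M_n\neq0$, induction on the degree gives $\sigma=0$. The part of this equation of degree $2k-2$, together with its permutations, is
\begin{align}\label{quadratic}
  \rho_i^2=\sum_{j\neq i}J_{ij}^2\qquad\text{for every }i .
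\end{align}

This settles the case $k=2$. On the plane $\lambda_2=\cdots=\lambda_D$ all the $J_{1j}$ coincide, so they vanish by \eqref{quadratic}. The linear form $\rho_1$ is symmetric in $\lambda_2,\dots,\lambda_D$ and vanishes on this plane, hence it vanishes identically. Then \eqref{quadratic} and permutation symmetry give $J=0$. This argument uses only $\sigma_2=0$, so we have also shown that
\begin{align}\label{second_order}
  \text{step $4$ alone implies}\quad e=1+h+a\,h^2+\mathcal{O}(h^3).
\end{align}

Now let $k\geq3$. Then $e_i=f(\lambda_i)+z_i+\cdots$, where $f=1+x+ax^2+\cdots$ is a polynomial of degree below $k$. On a test field, let $\zeta$ be the sum of the $z_i$ over the directions with constant eigenvalues. To leading order,
\begin{align}
  \Delta=a\,w^2,\qquad\delta\Delta=(1-q)\,w^2,\qquad\dot A=\dot\zeta\,.
\end{align}
The $z_i$ enter $\delta e$ only from degree $k+1$ on, and $\Sigma$ starts at degree $2k>k+2$ or higher. Hence on cylindrical fields
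\begin{align}\label{cyl_leading}
  (\delta S)_{k+2}-M_{k+2}\,S_{k+2}=-\chi\int\frac{dr}{r}\;w^2\,\dot\zeta\,,\qquad\chi=1-q-a\,M_{k+2}\,.
\end{align}
On spherical fields the $z_i$ first appear at the same order. By \eqref{sph}, their contribution to the same difference is
\begin{align}\label{sph_leading}
  2\chi\int dr\;w^2\left(\Delta_z-\dot\zeta\right),
\end{align}
where $\Delta_z$ is their contribution to $\Delta$.

We claim that $\chi\neq0$. If $\chi=0$, then $a\neq0$ and \eqref{sph_leading} vanishes. The polynomial $f$ by itself then satisfies \eqref{master} up to $n_0=k+2$. For $k=3$ it has $b=0$, and \eqref{five} gives $(1-2q)a^2=0$, which is impossible. For $k\geq4$, equation \eqref{scales} gives $\chi=-(1-q)k/2\neq0$. This proves the claim.

The integral in \eqref{cyl_leading} must therefore have a vanishing Euler-Lagrange expression. Regard $\zeta$ as a function of $u$ and $w$, and let $\zeta_u$ be its derivative at fixed $w$. The expression is
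\begin{align}
  -\frac{2}{w}\;r\frac{d}{dr}\left(w^3\,\zeta_u\right),
\end{align}
so $\zeta_u=0$. In terms of the eigenvalues this says $(\pd_1+\pd_2)(z_3+\cdots+z_D)=0$. By permutation symmetry,
\begin{align}
  J_{ij}+J_{ji}=\rho_i+\rho_j\qquad\text{for all }i\neq j .
\end{align}
Summing over all pairs gives $\sum_i\rho_i=0$. Write $J_{ij}=\frac12(\rho_i+\rho_j)+\omega_{ij}$ with $\omega$ antisymmetric. The sum of \eqref{quadratic} over $i$ becomes
\begin{align}
  \frac{D-4}{2}\sum_i\rho_i^2+\sum_{i\neq j}\omega_{ij}^2=0 .
\end{align}
For $D>4$ this gives $J=0$. For $D=4$ it gives $\omega=0$, and \eqref{quadratic} reduces to $\rho_i^2=\frac14\sum_j\rho_j^2$. Thus $\rho_i=\pm\rho_j$ as polynomials, and by permutation symmetry the sign is the same for all pairs. The plus sign gives $\rho=0$ because $\sum_i\rho_i=0$. The minus sign gives $\rho_1=-\rho_2=\rho_3=-\rho_1$, so again $\rho=0$.

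In every case $J=0$, contrary to the choice of $k$. The parametrization is therefore of the form $e=f(h)$, and Result II is proved.

\section{The canonical bootstrap}\label{canonical}

We now return to the recursion of \cite{Latosh}, in which $q=0$ and $t=0$. Define the cubic expressions
\begin{align}
  \begin{aligned}
  Y_0&=h^{\mu\nu}\left(\pd_\mu h\cdot\pd_\nu h-\pd_\mu[h]\,\pd_\nu[h]\right)-[h]\,\Lag_2\,,\quad&
  Y_1&=h^{\mu\nu}\,\pd_\rho h_{\mu\sigma}\,\pd^\rho h_\nu{}^\sigma,\\
  Y_2&=h^{\mu\nu}\,\pd_\rho h_{\mu\sigma}\,\pd^\sigma h_\nu{}^\rho,&
  Y_3&=h^{\mu\nu}\,\pd_\mu h_{\rho\sigma}\,\pd^\rho h_\nu{}^\sigma,\\
  Y_4&=\pd_\rho(h^2)^{\rho\sigma}\,\pd_\sigma[h]\,,&
  Y_5&=h^{\mu\nu}\,\pd_\sigma h_{\mu\nu}\left(\pd_\rho h^{\rho\sigma}-\pd^\sigma[h]\right).
  \end{aligned}
\end{align}
Let $\Lag_3^\text{lin}$ be the cubic part of \eqref{Hilbert} for $g=\eta+2h$. Expanding \eqref{Hilbert}, contracting the canonical tensor with $h$, and varying $\Lag_2$ in the direction $h^2$ give respectively
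\begin{align}\label{cubic_terms}
  \begin{split}
  -\Lag_3^\text{lin}&=Y_0+2Y_1-2Y_2-4Y_3+2Y_4+2Y_5\,,\\
  h\cdot T^{(2)}&=Y_0-2Y_3+Y_4\,,\\
  E_2\cdot h^2&\simeq2Y_1-2Y_2-2Y_3+Y_4+2Y_5\,.
  \end{split}
\end{align}
The first two lines agree with \cite{Latosh}. Their difference is exactly the third line. So the mismatch found there is real off shell, but it reduces to a total derivative on solutions of the linear field equations, contrary to the on-shell statement in \cite{Latosh}.

The parametrization $e=1+h+ah^2+\cdots$ is obtained from the linear one by the substitution $h\to h+(a+\frac12)h^2+\cdots$. Its cubic Lagrangian is therefore
\begin{align}
  \Lag_3\simeq-h\cdot T^{(2)}+\left(a-\tfrac12\right)E_2\cdot h^2 .
\end{align}
For $e=\exp h$ the last term vanishes, and step $3$ holds with $M_3=1$.

Suppose now that steps $3$ and $4$ both hold with $t=0$ in some parametrization. We allow any Lagrangians for $S_2$ and $S_3$ that are quadratic in first derivatives. By \eqref{second_order}, $e=1+h+ah^2+\mathcal{O}(h^3)$. Consider a wave $\gamma(x^0,x^1)$ on a constant background,
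\begin{align}
  h^\mu{}_\nu=\operatorname{diag}\left(\lambda_0,\,\lambda_1,\,\lambda+\gamma,\,\lambda-\gamma,\,0,\dots,0\right),
\end{align}
and label the eigenvalues of $e$ by $0,\dots,D-1$. By permutation symmetry, at first order in $\gamma$ only $e_2$ and $e_3$ change, and they change by opposite amounts. The part of \eqref{Hilbert} quadratic in $\gamma$ is
\begin{align}\label{wave}
  \sum_{j=0,1}C_j\,\eta^{jj}\,(\pd_j\gamma)^2,\qquad
  C_j=\frac{\det e}{e_j^2}\left(\frac{\pd\ln e_2}{\pd\gamma}\right)^2\bigg|_{\gamma=0}.
\end{align}
The constants $C_j$ are determined by the action, so they are the same for all the Lagrangians we allow.

Put $s_j=[h]-2\lambda_j$. The operation $\Lag_n\to-h\cdot T^{(n)}$ multiplies the coefficient of $(\pd_j\gamma)^2$ by $s_j$. The two steps thus give
\begin{align}\label{wave_bootstrap}
  C_j=1+\frac{s_j}{M_3}+\frac{s_j^2}{M_3M_4}+\cdots.
\end{align}
To first order, \eqref{wave} gives $C_j=1+s_j+(4a-2)\lambda$. Hence $M_3=1$ and $a=\frac12$.

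With this value of $a$ we have $\ln e_j=\lambda_j$ through second order, and \eqref{wave} gives $\ln(C_0/C_1)=s_0-s_1$ to that order. On the other hand, \eqref{wave_bootstrap} gives
\begin{align}
  \ln\frac{C_0}{C_1}=s_0-s_1+\left(\frac{1}{M_4}-\frac12\right)\left(s_0^2-s_1^2\right)+\cdots,\qquad s_0^2-s_1^2=8\lambda\,(\lambda_1-\lambda_0).
\end{align}
The wave therefore requires $M_4=2$. The spherical fields, by \eqref{master} and \eqref{low_orders}, require $M_4=2/a=4$. This contradiction proves Result III.

\section{Discussion}\label{discussion}

The freedom in the energy-momentum tensor does not prevent a definite answer about the bootstrap. A superpotential cannot change the value of a vertex on the fields $h_{\mu\nu}=\pd_\mu\pd_\nu\phi$, and it can change everything else. The recursion thus reduces to the condition \eqref{criterion} on one scalar field.

This locates the failure of the canonical bootstrap. The cubic mismatch of \cite{Latosh} can be removed either by a field redefinition or by a superpotential. With field redefinitions alone the recursion fails at the four-graviton vertex. With superpotentials alone it fails at the six-graviton vertex. With both it succeeds to all orders, but only if $h$ is the logarithm of the metric or the perturbation of the symmetric tetrad. In the logarithmic case the scales are forced to be $M_n=2n/\kappa$ for $n\geq4$, so all of them are tied to the Planck mass.

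Results I and II also give a converse to the construction of \cite{BHL}. For $g=\eta+\kappa h$ the term $2(E_{n-1}h)_{\mu\nu}$, whose role in Feynman's consistency condition was shown in \cite{NLP}, cannot be replaced by any superpotentials and scales. For a Hilbert tensor, no non-minimal couplings can produce general relativity in variables other than \eqref{two_solutions}. These negative statements also apply when self-coupling is imposed on the field equations, since contracting such a relation with $h$ gives \eqref{step}.

Our results have definite limits. The positive statements show that suitable superpotentials exist; they do not show that $S_2$ alone selects them. We have not proved uniqueness for $q=1,\frac12,\frac13,\dots$. We have also not treated field-equation terms other than the one in \eqref{step}, such as those that arise for tensor densities, or formulations with an independent connection \cite{Deser}. The lemma of Section \ref{improved} does not depend on the choice of the field-equation term, so the same reduction to Hessian fields is available for other choices.

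\begin{thebibliography}{99}

\bibitem{FP}
M.~Fierz and W.~Pauli.
\newblock On relativistic wave equations for particles of arbitrary spin in an electromagnetic field.
\newblock {\em Proc. Roy. Soc. Lond. A}, 173:211, 1939.

\bibitem{Rosenfeld}
L.~Rosenfeld.
\newblock Sur le tenseur d'impulsion-\'energie.
\newblock {\em M\'em. Acad. Roy. Belg. Sci.}, 18:1, 1940.

\bibitem{NLP}
S.~Nakajima and A.~L\'opez-Pinto.
\newblock Deriving Feynman's consistency condition from his abandoned energy-momentum approach.
\newblock arXiv:2604.17601, 2026.

\bibitem{Kraichnan}
R.~H. Kraichnan.
\newblock Special-relativistic derivation of generally covariant gravitation theory.
\newblock {\em Phys. Rev.}, 98:1118, 1955.

\bibitem{OP}
V.~I. Ogievetsky and I.~V. Polubarinov.
\newblock Interacting field of spin 2 and the Einstein equations.
\newblock {\em Annals Phys.}, 35:167, 1965.

\bibitem{Deser}
S.~Deser.
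\newblock Self-interaction and gauge invariance.
\newblock {\em Gen. Rel. Grav.}, 1:9, 1970.

\bibitem{Padmanabhan}
T.~Padmanabhan.
\newblock From gravitons to gravity: Myths and reality.
\newblock {\em Int. J. Mod. Phys. D}, 17:367, 2008.

\bibitem{BHL}
L.~M. Butcher, M.~Hobson, and A.~Lasenby.
\newblock Bootstrapping gravity: A consistent approach to energy-momentum self-coupling.
\newblock {\em Phys. Rev. D}, 80:084014, 2009.

\bibitem{Delhom}
A.~Delhom, G.~Garc\'ia-Moreno, M.~Hohmann, A.~Jim\'enez Cano, and T.~S. Koivisto.
\newblock Bootstrapping gravity and its extension to metric-affine theories.
\newblock arXiv:2211.13056, 2022.

\bibitem{BCG}
C.~Barcel\'o, R.~Carballo-Rubio, and L.~J. Garay.
\newblock Unimodular gravity and general relativity from graviton self-interactions.
\newblock {\em Phys. Rev. D}, 89:124019, 2014.

\bibitem{Pitts}
J.~B. Pitts.
\newblock Universally coupled massive gravity, III: dRGT-Maheshwari pure spin-2, Ogievetsky-Polubarinov and arbitrary mass terms.
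\newblock arXiv:1505.03492, 2015.

\bibitem{Baker}
M.~R. Baker.
\newblock Canonical Noether and the energy-momentum non-uniqueness problem in linearized gravity.
\newblock {\em Class. Quant. Grav.}, 38:095007, 2021.

\bibitem{HBL}
M.~Hobson, W.~Barker, and A.~Lasenby.
\newblock Bessel-Hagen currents for the Fierz-Pauli action.
\newblock arXiv:2605.19719, 2026.

\bibitem{TB}
L.~B. Taylor and M.~R. Baker.
\newblock The general set of Noetherian energy-momentum tensors in linearized gravity: mathematical framework.
\newblock arXiv:2607.19445, 2026.

\bibitem{Latosh}
B.~Latosh.
\newblock On simple bootstrap in metric gravity.
\newblock arXiv preprint, April 2021.

\bibitem{AGS}
N.~Arkani-Hamed, H.~Georgi, and M.~D. Schwartz.
\newblock Effective field theory for massive gravitons and gravity in theory space.
\newblock {\em Annals Phys.}, 305:96, 2003.

\bibitem{dRGT}
C.~de~Rham, G.~Gabadadze, and A.~J. Tolley.
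\newblock Resummation of massive gravity.
\newblock {\em Phys. Rev. Lett.}, 106:231101, 2011.

\bibitem{Goon}
G.~Goon, K.~Hinterbichler, A.~Joyce, and M.~Trodden.
\newblock Galileons as Wess-Zumino terms.
\newblock {\em JHEP}, 06:004, 2012.

\bibitem{Freud}
Ph.~Freud.
\newblock \"Uber die Ausdr\"ucke der Gesamtenergie und des Gesamtimpulses eines materiellen Systems in der allgemeinen Relativit\"atstheorie.
\newblock {\em Annals Math.}, 40:417, 1939.

\end{thebibliography}

\end{document}
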